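\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Coupled random matrices and random words]{Singular values of two coupled random matrices and random words in a Bessel environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the product of two complex Gaussian matrices of any size, coupled by an arbitrary matrix. We prove that the number of its singular values below a given level is distributed as the length of a diagonal in a random Young diagram. The diagram comes from last passage percolation in an environment given by the Bessel point process. A similar identity holds for a deterministic matrix plus Gaussian noise. At the hard edge, the gap probability of the interpolating kernel of Akemann and Strahov becomes the distribution of the longest weakly increasing subsequence of a random word. We use this to answer their question about Painlev\'e equations. For square factors the gap probability is governed by the associated Camassa--Holm equation, with the coupling as time, and at fixed coupling by a degenerate Garnier system of order four. We prove that this order cannot be lowered for any value of the coupling. For rectangular factors the gap probability is a finite determinant built from the same solution.
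\end{abstract}
\maketitle

\section{Introduction and results}
\subsection{Introduction}
\ \\

The smallest singular value of a large complex Gaussian matrix of size $N\times(N+\nu)$ has two classical descriptions. The first is analytic: Tracy and Widom \cite{TW1} expressed the Fredholm determinant of the Bessel kernel through a Painlev\'e transcendent. The second is combinatorial: the same determinant is the probability that a Poissonised random permutation has no increasing subsequence longer than $\nu$, see \cite{FH,Ge,Ra,BF}.

For a product of independent Gaussian matrices the Bessel kernel is replaced by the Meijer G-kernel \cite{AIK,KZ}. Akemann and Strahov \cite{AS1} found that the singular values remain determinantal when two factors are coupled as in Osborn's model \cite{Os} of Quantum Chromodynamics with chemical potential. In \cite{AS2} they took the limit of strong coupling and obtained a hard edge kernel $\mathbb S(x,y;g)$ which joins the Bessel kernel at $g=0$ to the Meijer G-kernel at $g=\infty$. Liu \cite{Liu} extended these results to an arbitrary coupling matrix, and Silva and Zhang \cite{SZ} carried out a Riemann--Hilbert analysis of the coupled product.

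It was asked in \cite{AS2} whether the Fredholm determinant of $\mathbb S(x,y;g)$ is related to Painlev\'e equations depending on the parameter $g$. For independent factors, nonlinear equations were derived by Strahov \cite{St}, Witte and Forrester \cite{WF}, and Mangazeev and Forrester \cite{MF}. We are not aware of either a differential or a combinatorial description in the coupled case.

This paper provides both. The main result, Theorem \ref{ThmMain}, holds at finite $N$, for every coupling matrix and for each of the singular values. It expresses the distribution of the $k$th smallest singular value through the $k$th row of a Young diagram, produced by the Robinson--Schensted--Knuth (RSK) correspondence in a random environment. The environment is the infinite Bessel point process, even though the matrices are finite. A limiting case, Theorem \ref{ThmShift}, describes the singular values of an arbitrary matrix perturbed by Gaussian noise.

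At the hard edge this correspondence reduces the gap probability to a linear problem of size $2\times2$, whereas the integrable form of $\mathbb S(x,y;g)$ has four terms. The resulting equations are given in Theorem \ref{ThmDE}. They are of Painlev\'e type, but of fourth order. Theorem \ref{ThmOrder} shows that for square factors no equation of lower order exists, whatever the value of $g>0$. Hence there is no formula of Tracy--Widom type involving one of the six classical transcendents.

The ensembles are defined in Subsection \ref{Ensembles}, and the results are stated in Subsections \ref{Exact}--\ref{Equations}. Section \ref{Comparison} places them among the known identities. The proofs occupy Sections \ref{ProofMain}--\ref{ProofOrder}, with one calculation deferred to Appendix \ref{AppDarboux}.

\subsection{The ensembles}\label{Ensembles}
\subsubsection{Products of two coupled matrices}
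Let $N\geq1$ and $\nu,\kappa\geq0$ be integers, and let $\Omega\in\Mat(\C,N\times(N+\kappa))$ have norm less than one. The matrices $X_1\in\Mat(\C,(N+\kappa)\times(N+\nu))$ and $X_2\in\Mat(\C,(N+\nu)\times N)$ have joint density proportional to
\begin{equation}\label{Model}
\exp\left[-\Tr X_1X_1^*-\Tr X_2X_2^*+2\re\Tr\Omega X_1X_2\right].
\end{equation}
Denote by $a_1,\ldots,a_N\in[0,1)$ the eigenvalues of $\Omega\Omega^*$, and by $r_1\leq\ldots\leq r_N$ the singular values of $2X_1X_2$. In terms of the modified Bessel functions, set
\begin{equation}\label{phipsi}
\varphi(r,z)=z^{-\kappa/2}I_\kappa(r\sqrt z),\qquad \psi(r,w)=w^{\kappa/2}K_\kappa(r\sqrt w).
\end{equation}
The function $\varphi$ is entire in $z$. Let $\psi_m(r)=(r/2)^mK_{m-\kappa}(r)/m!$, which is the coefficient of $(1-w)^m$ in $\psi(r,w)$.

\begin{prop}[Liu {\cite[Prop. 1.1]{Liu}}]\label{PropDensity}
If the $a_j$ are distinct and positive, the joint density of $r_1,\ldots,r_N$ is proportional to
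$$
\det\left[\varphi(r_i,a_j)\right]_{i,j=1}^N\det\left[\psi_{\nu+j-1}(r_i)\right]_{i,j=1}^N\prod_{i=1}^Nr_i.
$$
\end{prop}

The ensemble of \cite{AS1,AS2}, with coupling parameter $\mu\in(0,1)$ and squared singular values $y_j$, is the special case
\begin{equation}\label{ASmodel}
\kappa=0,\qquad a_1=\ldots=a_N=\left(\frac{1-\mu}{1+\mu}\right)^2,\qquad r_j=\frac{1+\mu}{\mu}\sqrt{y_j}.
\end{equation}

\subsubsection{The Bessel environment}
Let $\xi_1<\xi_2<\ldots$ be the determinantal point process on $\R_{>0}$ with the Bessel kernel
$$
K^{\rm Bessel}(\xi,\xi')=\frac12\int_0^1J_\kappa(r\sqrt\xi)J_\kappa(r\sqrt{\xi'})\,r\,dr.
$$
For $R>0$ put
\begin{equation}\label{tdef}
t_l=\frac{R^2}{R^2+\xi_l}\in(0,1),\qquad l=1,2,\ldots
\end{equation}
The sum of the $t_l$ is almost surely finite, since its mean is $\int_0^RI_\kappa(r)K_\kappa(r)\,r\,dr$.

\subsubsection{Random Young diagrams}
Put $u_j=1-a_j$. Given the environment, fill an $N\times\infty$ array with independent geometric variables $w_{jl}$, where $\PP(w_{jl}\geq m)=(u_jt_l)^m$ for $m=0,1,\ldots$ Only finitely many entries are nonzero. Let $\lambda=(\lambda_1\geq\lambda_2\geq\ldots)$ be the shape assigned to the array by the RSK correspondence, so that $\lambda_1$ is the last passage time. Its conditional law is the Schur measure \cite{Jo,Ok}
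\begin{equation}\label{Schur}
\PP(\lambda\,|\,\xi)=\prod_{j=1}^N\prod_{l=1}^\infty(1-u_jt_l)\;s_\lambda(u_1,\ldots,u_N)\,s_\lambda(t_1,t_2,\ldots).
\end{equation}
Unless stated otherwise, probabilities include the average over the environment.

\subsection{Exact formulae at finite $N$}\label{Exact}

\begin{thm}\label{ThmMain}
For all $N$, $\nu$, $\kappa$, $\Omega$ and every $R>0$, the random variables
$$
\#\{j:\ r_j\leq R\}\qquad\mbox{and}\qquad\#\{j:\ \lambda_j-j\geq\nu\}
$$
have the same distribution. Equivalently,
\begin{equation}\label{MainIdentity}
\PP(r_k>R)=\PP(\lambda_k<\nu+k),\qquad k=1,\ldots,N.
\end{equation}
\end{thm}

The law of $\lambda$ does not involve $\nu$, so a single diagram describes the products for all inner dimensions. It follows that each $r_k$ increases stochastically with $\nu$. Since the last passage time is monotone in the entries, $r_1$ also increases stochastically with each $a_j$. The identity concerns one level $R$ at a time, and we make no statement about joint distributions at several levels.

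As $\nu\to\infty$, a weakly coupled product turns into a Gaussian matrix with an arbitrary mean. This gives our second identity.

\begin{thm}\label{ThmShift}
Let $A\in\Mat(\C,(N+\kappa)\times N)$ be deterministic, with singular values $\alpha_1,\ldots,\alpha_N$. Let $G$ have the same size and i.i.d. standard complex Gaussian entries, $\E|G_{ij}|^2=1$. For $\varrho>0$ define an $N\times\infty$ matrix by
$$
B_{jl}=Z_{jl}\left(\alpha_j^2+\frac{\xi_l}{4\varrho^2}\right)^{-1/2},
$$
where the $Z_{jl}$ are i.i.d. standard complex Gaussians, independent of $\xi$. Then the number of singular values of $A+G$ in $[0,\varrho]$ has the same distribution as the number of eigenvalues of $BB^*$ in $[1,\infty)$.
\end{thm}

\subsection{The hard edge scaling limit}\label{HardEdge}
\ \\

In this subsection and the next we consider the ensemble (\ref{ASmodel}), so $\kappa=0$. The kernel $\mathbb S(x,y;g)$ describes the limit of the points $x_k=2N\sqrt{y_k}$ when $\mu=g/N$. For $s,g>0$ we use the variables
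\begin{equation}\label{Rtau}
R=\frac{s}{2g},\qquad\tau=4g.
\end{equation}
Given the environment (\ref{tdef}), let the letters $l=1,2,\ldots$ arrive during a unit time interval according to independent Poisson processes of rates $\tau t_l$. They form a finite word. Denote its RSK shape by $\Lambda$, so that $\Lambda_1$ is the length of its longest weakly increasing subsequence. Then
\begin{equation}\label{Word}
\PP(\Lambda=\lambda\,|\,\xi)=e^{-\tau\sum_lt_l}\,\frac{\tau^{|\lambda|}\dim\lambda}{|\lambda|!}\,s_\lambda(t_1,t_2,\ldots),
\end{equation}
where $\dim\lambda$ is the number of standard tableaux of shape $\lambda$.

\begin{thm}\label{ThmHard}
Let $\mu=g/N$. For all $\nu\geq0$, $k\geq1$ and $s>0$,
$$
\lim_{N\to\infty}\PP(x_k>s)=\PP(\Lambda_k<\nu+k).
$$
The probability that the process defined by $\mathbb S(x,y;g)$ has no point in $(0,s)$ is
$$
E_\nu(s;g)=\PP(\Lambda_1\leq\nu).
$$
In particular,
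\begin{equation}\label{Fdef}
E_0(s;g)=F(R,\tau),\qquad\mbox{where}\quad F(R,\tau)=\E\exp\left[-\tau\sum_{l=1}^\infty\frac{R^2}{R^2+\xi_l}\right].
\end{equation}
\end{thm}

\begin{rem}
1) In the chiral Gaussian Unitary Ensemble, $\Sigma(m)=\sum_l2m/(m^2+\xi_l)$ is the microscopic quenched chiral condensate at valence quark mass $m$, before averaging. Equation (\ref{Fdef}) identifies the gap probability with its Laplace transform, $E_0(s;g)=\E\exp[-s\Sigma(s/2g)]$.

2) By (\ref{Fredholm}) below, $F$ is the determinant of a Bessel operator truncated to $(0,R)$, with symbol $e^{b(k)}$, $b(k)=-\tau/(1+k^2)$. For smooth $b$ with $b,b',b''$ integrable and Bessel index zero, Basor and Ehrhardt \cite{BE} proved that this determinant is asymptotic to $\exp[R\hat b(0)+\frac12\int_0^\infty x\hat b(x)^2dx]$ as $R\to\infty$, where $\hat b(x)=\frac1\pi\int_0^\infty b(k)\cos(kx)\,dk$. Here $\hat b(x)=-\tau e^{-x}/2$. We thus obtain the large gap asymptotics together with its constant,
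$$
E_0(s;g)=e^{-s+g^2/2}(1+o(1)),\qquad s\to\infty.
$$
\end{rem}

\subsection{Differential equations for the gap probability}\label{Equations}
\ \\

A prime denotes $\partial/\partial R$ at fixed $\tau$. Define
\begin{equation}\label{Vp}
\sigma=R(\log F)',\qquad V=-\frac1{4R^2}-2(\log F)'',\qquad p=-\frac{\partial}{\partial\tau}(\log F)',
\end{equation}
and, for $|w-1|<1/2$,
$$
\beta(w)=\frac12\int_0^\infty\frac{e^{-\tau/(1+\xi)}-1}{w+\xi}\,d\xi.
$$

\begin{thm}\label{ThmDE}
\textbf{(a)} The function $F$ satisfies
\begin{equation}\label{CH}
2pp''=(p')^2-1+4(1+V)p^2,\qquad\frac{\partial V}{\partial\tau}=2p'.
\end{equation}

\noindent
\textbf{(b)} Fix $\tau>0$. There is a function $v(R)$ such that $p$ and $v$ solve the closed system
\begin{equation}\label{Garnier}
\begin{split}
p''&=\frac{(p')^2-1}{2p}+2(1+V)p,\qquad v''=Vv,\\
R(1+V)&=2\tau p+v^2-\frac{p'}{2p}+\frac{R\left((p')^2-1\right)+v^2-(2pv'-p'v)^2}{4p^2}.
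\end{split}
\end{equation}
As $R\to0$ we have $p=R\left(K_0(R)+\beta(1)+o(1)\right)$ and $v=e^{-\tau/2}\sqrt R\,(1+o(1))$. The gap probability is given by
\begin{equation}\label{sigma}
E_0(s;g)=\exp\int_0^{s/2g}\sigma\,\frac{dR}{R},\qquad\sigma=\frac{R^2V}{2}+\frac18+R\left(R-v^2-2\tau p\right).
\end{equation}

\noindent
\textbf{(c)} Let $\sqrt R\,\Phi(R,z)$, $z\in\C$, and $\sqrt R\,\Psi(R,z)$, $|z-1|<1/2$, be the solutions of
\begin{equation}\label{Schroedinger}
Y''=(z+V)Y
\end{equation}
with $\Phi(R,z)\to1$ and $\Psi(R,z)-K_0(R\sqrt z)\to\beta(z)$ as $R\to0$. Put
\begin{equation}\label{Wronskian}
W(z,w)=R\left(\Phi'(R,z)\Psi(R,w)-\Phi(R,z)\Psi'(R,w)\right).
\end{equation}
Then for every $\nu\geq1$
\begin{equation}\label{Enu}
\frac{E_\nu(s;g)}{E_0(s;g)}=\det\left[\,\oint\limits_{|z-1|=\frac12}\frac{dz}{2\pi i}\oint\limits_{|w-1|=\frac14}\frac{dw}{2\pi i}\,\frac{e^{\tau/(z-1)}(z-1)^j}{(w-1)^{k+1}}\,\frac{W(z,w)}{z-w}\right]_{j,k=0}^{\nu-1}.
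\end{equation}
\end{thm}

\begin{rem}\label{RemLax}
Equations (\ref{CH}) are the associated Camassa--Holm equation, written as the first negative flow of the KdV hierarchy \cite{Sc,Ho}. The solution in (b) is isomonodromic: equation (\ref{Schroedinger}) is compatible with
\begin{equation}\label{Lax}
z\frac{\partial Y}{\partial z}=\mathcal BY'-\frac12\mathcal B'Y,\qquad\mathcal B=\frac R2-\frac{\tau p}{(z-1)^2}+\frac{R-v^2-2\tau p}{2(z-1)}.
\end{equation}
This is a $2\times2$ system in $z$ with a simple pole at $0$, a double pole at $1$, and a singularity of Poincar\'e rank $1/2$ at infinity. Its singularity pattern $2+\frac32+1$ is that of a degenerate Garnier system in two variables, one of the four-dimensional Painlev\'e type equations \cite{Ka}.
\end{rem}

Special solutions of such systems often reduce to equations of lower order. Our last result excludes this for every value of the coupling.

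\begin{thm}\label{ThmOrder}
For every $\tau>0$ the functions $\sigma,\sigma',\sigma'',\sigma'''$ are algebraically independent over $\C(R)$. Thus, for every $g>0$, the least order of an algebraic differential equation satisfied by $\frac{d}{ds}\log E_0(s;g)$ is four.
\end{thm}

In particular, $\sigma$ satisfies none of the $\sigma$-forms of the six Painlev\'e equations. Nor is it an algebraic function of $R$, of a Painlev\'e transcendent with argument algebraic in $R$, and of the derivative of that transcendent. Theorem \ref{ThmOrder} is restricted to $\nu=0$. It does not assert irreducibility in the stronger sense of Umemura, which would also exclude arbitrary towers of equations of lower order.

\section{Comparing with known identities}\label{Comparison}

Nothing in this section is used in the proofs.

Let $g\to0$ in Theorem \ref{ThmHard}, with $s$ fixed. The mean of $\sum_lt_l$ is asymptotic to $R/2$, and its variance does not exceed its mean. So the total rate $\tau\sum_lt_l$ tends to $s$, while each single rate is at most $4g$. In the limit no letter is repeated, and the word is a Poissonised random permutation. We recover the classical identity quoted in the introduction. Its version for the full counting statistics appears in \cite{MNS}.

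Now let $g\to\infty$ with $s=2\sqrt{gx}$, which is the scaling that leads to the Meijer G-kernel. The rates tend to $4x/\xi_l$. For independent factors a formula of this kind is natural. Conditioning on one factor leaves a Wishart matrix, and Tracy and Widom \cite{TW2} related the smallest Laguerre eigenvalue to random words. For coupled factors the conditional matrix has both a mean and a nontrivial covariance, and the environment in Theorem \ref{ThmMain} is not the spectrum of either factor.

Other dualities between continuous and discrete determinantal processes are due to Borodin and Olshanski \cite{BO} and to Katori and Shirai \cite{KS}. They concern orthogonal projections, whereas the ensemble of Proposition \ref{PropDensity} is biorthogonal and is not a polynomial ensemble. Berezin and Strahov \cite{BS} connected products of independent matrices to last passage percolation with deterministic parameters. In (\ref{MainIdentity}) the parameters are random, and the passage time is compared with a matrix dimension. For $A=0$, Theorem \ref{ThmShift} agrees with the description of inverse Wishart matrices through the Bessel process given by Assiotis \cite{As}.

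On the analytic side, the Schr\"odinger equation attached to multiplicative statistics of the Bessel process is an instance of Gelfand--Levitan theory, and was studied by Ruzza \cite{Ru}. The statistic in (\ref{Fdef}) has a pole at $\xi=-R^2$. A pole located at the hard edge itself leads to Painlev\'e III, see Xu, Dai and Zhao \cite{XDZ}. Theorem \ref{ThmOrder} shows that moving the pole away from the edge raises the order from two to four.

\section{Proofs of Theorems \ref{ThmMain}, \ref{ThmShift} and \ref{ThmHard}}\label{ProofMain}

The proof of Theorem \ref{ThmMain} rests on the fact that one Wronskian plays two roles. It evaluates the incomplete integrals of the ensemble in Proposition \ref{PropDensity}, and it is the average of a ratio of characteristic polynomials of the Bessel process.

Let $\Delta=\partial_r^2+r^{-1}\partial_r-\kappa^2r^{-2}$, so that $\Delta\varphi=z\varphi$ and $\Delta\psi=w\psi$. Define
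$$
C_R(z,w)=\frac{R\left(\varphi'(R,z)\psi(R,w)-\varphi(R,z)\psi'(R,w)\right)}{w-z}.
$$
The numerator equals $1$ for $z=w$, and tends to $1$ as $R\to0$. Hence
\begin{equation}\label{Lommel}
C_0(z,w)=\frac1{w-z},\qquad\frac{\partial}{\partial R}C_R(z,w)=-R\,\varphi(R,z)\psi(R,w).
\end{equation}
For $0<a<1$ and $w$ close to $1$ we have $C_R(a,w)\to0$ as $R\to\infty$, and so
\begin{equation}\label{Incomplete}
\int_R^\infty\varphi(r,a)\psi(r,w)\,r\,dr=C_R(a,w),\qquad R\geq0.
\end{equation}

The Hankel transform with kernel $J_\kappa(r\sqrt\xi)/\sqrt2$ is unitary from $L^2(r\,dr)$ to $L^2(d\xi)$. We regard $\Delta$ as the self-adjoint operator which it maps to multiplication by $-\xi$. The kernel of $(w-\Delta)^{-1}$ is $\varphi(r_<,w)\psi(r_>,w)$, where $r_<$ and $r_>$ are the smaller and the larger of the two arguments. The indicator $\chi_R$ of $(0,R)$ is mapped to the correlation kernel of the points $\xi_l/R^2$.

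Let $\Gamma$ be the positively oriented circle $|z-1|=1/2$. For $\omega$ holomorphic on and outside $\Gamma$, with $\omega(\infty)=1$, put
\begin{equation}\label{Tdef}
T=\omega(\Delta)-1=-\oint_\Gamma\frac{dz}{2\pi i}\,\omega(z)(z-\Delta)^{-1},\qquad T_R=\chi_RT\chi_R.
\end{equation}
The positive operator $\chi_R(1-\Delta)^{-1}\chi_R$ has finite trace, and $(1+\xi)(\omega(-\xi)-1)$ is bounded for $\xi\geq0$. Therefore $T_R$ is of trace class, and the usual formula for multiplicative statistics of a determinantal process reads
\begin{equation}\label{Fredholm}
F_R[\omega]:=\E\prod_l\omega(-\xi_l/R^2)=\det(1+T_R).
\end{equation}
The choice $\omega(z)=e^{\tau/(z-1)}$ gives $F(R,\tau)$. Taking $\tau<0$ shows that $\sum_lt_l$ has all exponential moments.

The next formula is known in chiral random matrix theory \cite{SV,FA}. We give a direct proof, whose steps are needed again in Section \ref{ProofDE}.

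\begin{prop}\label{PropRatio}
Let $a_1,\ldots,a_L,b_1,\ldots,b_L$ be distinct positive numbers with $|b_j-1|<1/2$, and let $\omega(z)=\prod_{j=1}^L(z-a_j)/(z-b_j)$. Then
$$
F_R[\omega]=\frac{\det[C_R(a_i,b_j)]_{i,j=1}^L}{\det[C_0(a_i,b_j)]_{i,j=1}^L}.
$$
\end{prop}
\begin{proof}
Write $\omega(z)=1+\sum_jc_j/(b_j-z)$, so that $T=\sum_jc_j(b_j-\Delta)^{-1}$. Integrating over $(0,r)$ and $(r,R)$ by means of Wronskians, we find for $r<R$
$$
\left[(b-\Delta)^{-1}\chi_R\varphi(\cdot,z)\right](r)=\frac{\varphi(r,z)}{b-z}-C_R(z,b)\varphi(r,b).
$$
Consequently, on $(0,R)$,
\begin{equation}\label{Action}
(1+T_R)\varphi(\cdot,z)=\omega(z)\varphi(\cdot,z)-\sum_jc_jC_R(z,b_j)\varphi(\cdot,b_j).
\end{equation}
Let $\mathbf C=[C_R(a_i,b_j)]$. Denote by $\varphi(r,\mathbf a)$ the column with entries $\varphi(r,a_i)$, and by $\psi(r,\mathbf b)$ the row with entries $\psi(r,b_j)$. For $r<R$ the kernel of $T$ is $T(r,R)=\sum_jc_j\varphi(r,b_j)\psi(R,b_j)$. Since $\omega(a_i)=0$, equation (\ref{Action}) gives
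$$
(1+T_R)^{-1}T(\cdot,R)=-\psi(R,\mathbf b)\mathbf C^{-1}\varphi(\cdot,\mathbf a)
$$
whenever $\mathbf C$ is invertible. Note that $1+T_R$ is positive and invertible, because $\omega$ has a positive lower bound on $(-\infty,0]$. The logarithmic derivative of a Fredholm determinant with respect to an endpoint is the diagonal value of the resolvent kernel. Together with (\ref{Lommel}) this yields
$$
(\log F_R[\omega])'=-R\,\psi(R,\mathbf b)\mathbf C^{-1}\varphi(R,\mathbf a)=(\log\det\mathbf C)'.
$$
At $R=0$ we have $F_R[\omega]=1$, and $\mathbf C$ is an invertible Cauchy matrix. So the formula holds up to the first zero of $\det\mathbf C$. As $F_R[\omega]>0$ for all $R$, there is no such zero.
\end{proof}

Introduce the random entire function
$$
D(z)=\prod_l\frac{\xi_l+zR^2}{\xi_l+R^2}=\prod_l\left(1+(z-1)t_l\right).
$$
Proposition \ref{PropRatio} can be written as
\begin{equation}\label{Giambelli}
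\det\left[C_R(z_i,w_j)\right]_{i,j=1}^L=\E\det\left[\frac{D(z_i)}{D(w_j)(w_j-z_i)}\right]_{i,j=1}^L.
\end{equation}
The exponential moments of $\sum_lt_l$ allow analytic continuation to all $z_i\in\C$ and $|w_j-1|<1/2$ with $z_i\neq w_j$. This exchange of average and determinant is the property called Giambelli compatibility by Borodin, Olshanski and Strahov \cite{BOS}.

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Both distributions are continuous in the $a_j$, so we may assume these to be distinct and positive. Let $\mathcal N=\#\{j:r_j\leq R\}$ and $m_j=\nu+j-1$. Let $\mathcal C_R$ be the $N\times N$ matrix whose $(i,j)$ entry is the coefficient of $(1-w)^{m_j}$ in $C_R(a_i,w)$. By Proposition \ref{PropDensity}, Andr\'eief's identity and (\ref{Incomplete}),
$$
\E\,\zeta^{\mathcal N}=\frac{\det\left(\zeta\mathcal C_0+(1-\zeta)\mathcal C_R\right)}{\det\mathcal C_0}.
$$
Define a random matrix $\mathcal D$ in the same way from $D(a_i)/(D(w)(w-a_i))$. Taking Taylor coefficients in (\ref{Giambelli}) shows that each minor of $\mathcal C_R$ is the mean of the corresponding minor of $\mathcal D$. The numerator above is a linear combination of minors of $\mathcal C_R$, with coefficients depending only on $\zeta$ and $\mathcal C_0$. Hence
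\begin{equation}\label{Step}
\E\,\zeta^{\mathcal N}=\E\,\frac{\det\left(\zeta\mathcal C_0+(1-\zeta)\mathcal D\right)}{\det\mathcal C_0}.
\end{equation}

We evaluate the last ratio in a fixed environment. Let $h_n$ be the complete symmetric functions of $t_1,t_2,\ldots$, with $h_n=0$ for $n<0$. We have
$$
\frac1{D(w)}=\sum_nh_n(1-w)^n,\qquad w-a_i=u_i-(1-w).
$$
The first identity also holds at $w=a_i$. It follows that
$$
\mathcal D_{ij}=D(a_i)\sum_{n\leq0}u_i^{n-1}h_{n+m_j},\qquad(\mathcal C_0)_{ij}=u_i^{-m_j-1}=D(a_i)\sum_{n\in\mathbb Z}u_i^{n-1}h_{n+m_j}.
$$
The $(i,j)$ entry of $\zeta\mathcal C_0+(1-\zeta)\mathcal D$ is therefore the second sum with the terms $n>0$ multiplied by $\zeta$. The Cauchy--Binet formula gives
$$
\det\left(\zeta\mathcal C_0+(1-\zeta)\mathcal D\right)=\prod_iD(a_i)\sum_{n_1>\ldots>n_N}\zeta^{\#\{k:\,n_k>0\}}\det\left[u_i^{n_k-1}\right]\det\left[h_{n_k+m_j}\right].
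$$
Substitute $n_k=\lambda_k-k+1-\nu$. The last determinant becomes $\det[h_{\lambda_k-k+j}]$. It vanishes if $\lambda_N<0$, and otherwise equals $s_\lambda(t)$ by the Jacobi--Trudi identity. Moreover,
$$
\frac{\det[u_i^{n_k-1}]}{\det\mathcal C_0}=\frac{\det[u_i^{\lambda_k-k-\nu}]}{\det[u_i^{-k-\nu}]}=s_\lambda(u),\qquad\prod_iD(a_i)=\prod_{i,l}(1-u_it_l).
$$
Finally, $n_k>0$ means $\lambda_k-k\geq\nu$. Thus the ratio in (\ref{Step}) is the generating function of $\#\{k:\lambda_k-k\geq\nu\}$ under the measure (\ref{Schur}). Equation (\ref{MainIdentity}) follows because $\lambda_k-k$ is decreasing in $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmShift}]
Take $\Omega=A^*/\sqrt\nu$ and $R=2\varrho\sqrt\nu$, and let $\nu\to\infty$. The $N+\nu$ pairs formed by a column of $X_1$ and the corresponding row of $X_2$ are i.i.d. Gaussian vectors whose covariance tends to the identity. Also $\E X_1X_2=(N+\nu)\Omega^*(1-\Omega\Omega^*)^{-1}$. By the central limit theorem, $X_1X_2/\sqrt\nu$ converges in law to $A+G$. So $\#\{j:r_j\leq R\}$ converges in law to the number of singular values of $A+G$ in $[0,\varrho]$.

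On the other side, fix $\xi$. Since
$$
u_jt_l=\left(1-\frac{\alpha_j^2}{\nu}\right)\left(1+\frac{\xi_l}{4\nu\varrho^2}\right)^{-1},
$$
the variables $w_{jl}/\nu$ converge to independent exponential variables of rates $\alpha_j^2+\xi_l/4\varrho^2$. By Greene's theorem, $\lambda_1+\ldots+\lambda_k$ is the largest weight of a union of $k$ directed paths. It is thus homogeneous and $1$-Lipschitz in the $\ell^1$ norm of the array. The mean of $\sum_j\sum_{l>L}w_{jl}/\nu$ is at most $4N\varrho^2\sum_{l>L}1/\xi_l$, which tends to zero as $L\to\infty$, uniformly in $\nu$. Hence $\lambda/\nu$ converges in law to the RSK shape of the exponential array.

This shape has the law of the spectrum of $BB^*$, as observed by Borodin and P\'ech\'e \cite{BP}. Indeed, consider a finite square array with rates $\pi_j+\hat\pi_l$, and a complex Gaussian matrix with variances $1/(\pi_j+\hat\pi_l)$. The shape of the first and the squared singular values of the second both have density proportional to $\det[e^{-\pi_jx_k}]\det[e^{-\hat\pi_lx_k}]$. For the shape this is the limit of the Schur measure, and for the matrix it follows from the Harish-Chandra--Itzykson--Zuber integral. Coinciding parameters follow by continuity, rectangular arrays by sending some $\pi_j$ to infinity, and infinitely many columns from the convergence of $\sum_l1/\xi_l$.

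Given $\xi$, the matrix $BB^*$ has a density, so almost surely $1$ is not an eigenvalue. We may therefore pass to the limit in (\ref{MainIdentity}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmHard}]
In the ensemble (\ref{ASmodel}) all $u_j$ equal $u=4\mu/(1+\mu)^2$, and $Nu\to\tau$. The event $x_k>s$ is the event $r_k>R_N$, where $R_N=(1+\mu)s/(2N\mu)\to R$. For fixed $\xi$ and $\lambda$, the probability (\ref{Schur}) at level $R_N$ converges to (\ref{Word}). As (\ref{Word}) is a probability measure, the convergence holds in total variation. Averaging over $\xi$ and using (\ref{MainIdentity}) proves the first assertion.

The correlation kernels converge uniformly on compact subsets of $(0,\infty)$, see \cite[Sec. 1.4]{AS2} and \cite[Thm. 1.3]{Liu}. This gives the convergence of the gap probabilities of $(\epsilon,s)$ for $\epsilon>0$. By the first assertion, the limiting probability of a point in $(0,\epsilon]$ is at most $1-F(\epsilon/2g,\tau)$, which tends to zero with $\epsilon$. Hence $E_\nu(s;g)=\lim\PP(x_1>s)$. For $\nu=0$ this is the probability that the word is empty, which is (\ref{Fdef}).
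\end{proof}

\section{Proof of Theorem \ref{ThmDE}}\label{ProofDE}

From now on $\kappa=0$. The substitution $r=Rx$ turns $T_R$ into the operator
\begin{equation}\label{Rescaled}
-R^2\oint_\Gamma\frac{dz}{2\pi i}\,\omega(z)\,\chi_1(R^2z-\Delta)^{-1}\chi_1
\end{equation}
on $(0,1)$, with measure $x\,dx$. We consider it both in the trace norm and in the operator norm on $C[0,1]$. In each norm it is holomorphic in the sector $|\arg R|<\pi/4$, depends continuously on the restriction of $\omega$ to $\Gamma$, and is $O(|R^2\log R|)$ as $R\to0$. On $C[0,1]$ this is seen from the kernel. For the trace norm we use that $(|R|^2+\xi)/(R^2z+\xi)$ is uniformly bounded, and that the trace of $\chi_1(|R|^2-\Delta)^{-1}\chi_1$ is $O(|\log R|)$. Estimates and limits which are uniform in the sector may be differentiated in $R$, by Cauchy's formula.

Let $\E_\omega$ denote the average over the Bessel process with the normalised weight $\prod_l\omega(-\xi_l/R^2)/F_R[\omega]$.

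\begin{prop}\label{PropWave}
Let $\omega$ be as in Proposition \ref{PropRatio}, or let $\omega(z)=e^{\tau/(z-1)}$. For $z\in\C$ and $|w-1|<1/2$ put
\begin{equation}\label{PhiW}
\Phi(R,z)=\left[(1+T_R)^{-1}\varphi(\cdot,z)\right](R),\qquad W(z,w)=\E_\omega\frac{D(z)}{D(w)},
\end{equation}
and $V=-1/4R^2-2(\log F_R[\omega])''$. There is a function $\Psi(R,w)$, holomorphic in $w$, such that $\sqrt R\,\Phi$ and $\sqrt R\,\Psi$ solve (\ref{Schroedinger}), with spectral parameters $z$ and $w$, and such that (\ref{Wronskian}) holds. Moreover, for determinants of any size,
\begin{equation}\label{Giambelli2}
\det\left[\frac{W(z_j,w_k)}{z_j-w_k}\right]=\E_\omega\det\left[\frac{D(z_j)}{D(w_k)(z_j-w_k)}\right].
\end{equation}
\end{prop}
\begin{proof}
First let $\omega$ be rational, and let $z,w$ be generic. Equation (\ref{Action}) gives the first of the following formulae, and we take the second as a definition:
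\begin{equation}\label{Darboux}
\begin{split}
\Phi(R,z)&=\omega(z)^{-1}\left(\varphi(R,z)-C_R(z,\mathbf b)\mathbf C^{-1}\varphi(R,\mathbf a)\right),\\
\Psi(R,w)&=\omega(w)\left(\psi(R,w)-\psi(R,\mathbf b)\mathbf C^{-1}C_R(\mathbf a,w)\right).
\end{split}
\end{equation}
This is a binary Darboux transformation, and (\ref{Schroedinger}) is verified in Appendix \ref{AppDarboux}. Consider the Schur complement
$$
\hat C_R(z,w)=C_R(z,w)-C_R(z,\mathbf b)\mathbf C^{-1}C_R(\mathbf a,w).
$$
Cauchy's determinant formula gives $\hat C_0(z,w)=\omega(z)/(\omega(w)(w-z))$. Apply (\ref{Giambelli}) to the points $a_i,b_j$ together with further points $z_j,w_k$, and divide by the same identity without these points. We obtain
$$
\frac{\det[\hat C_R(z_j,w_k)]}{\det[\hat C_0(z_j,w_k)]}=\E_\omega\prod_j\frac{D(z_j)}{D(w_j)}.
$$
With one further pair of points this says $W=\hat C_R/\hat C_0$, and then the general case is (\ref{Giambelli2}). Differentiating $\hat C_R$ by means of (\ref{Lommel}) gives
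\begin{equation}\label{Wprime}
W'(z,w)=(z-w)R\,\Phi(R,z)\Psi(R,w).
\end{equation}
This shows in particular that the singularities of $\Psi$ in $|w-1|<1/2$ are removable.

By (\ref{Schroedinger}), the right-hand side of (\ref{Wronskian}) also has the derivative (\ref{Wprime}). It remains to compare the limits as $R\to0$. We have $W\to1$, $\Phi\to1$, $R\Phi'\Psi\to0$, and
$$
R\Psi'(R,w)\to-\omega(w)\left(1-(1,\ldots,1)\,[C_0(a_i,b_j)]^{-1}C_0(\mathbf a,w)\right).
$$
The last bracket is the limit of $-z\hat C_0(z,w)$ as $z\to\infty$, which is $1/\omega(w)$. So $R\Psi'\to-1$, and (\ref{Wronskian}) follows.

Now let $\omega(z)=e^{\tau/(z-1)}$. On $\Gamma$ it is the uniform limit of $(1+\tau/(L(z-1)))^L$ as $L\to\infty$. Separating the zeros and the poles slightly, we approximate it by rational functions of the kind just treated. The corresponding $V$, $\Phi$ and $W$ converge, together with their derivatives in $R$, by the properties of (\ref{Rescaled}). For small $R$ we have $\Phi(R,0)\neq0$, so the functions $\Psi$ converge there by (\ref{Wprime}) with $z=0$. By (\ref{Schroedinger}) they then converge for all $R>0$. All the identities pass to the limit.
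\end{proof}

In the rest of the paper $\omega(z)=e^{\tau/(z-1)}$, except in the appendix. By (\ref{PhiW}) and (\ref{Wprime}),
\begin{equation}\label{Green}
\mathcal G(R,w):=R\,\Phi(R,w)\Psi(R,w)=\frac{\partial}{\partial R}\,\frac{\partial W}{\partial z}\bigg|_{z=w}=\frac{\partial}{\partial R}\,\E_\omega\sum_l\frac{t_l}{1+(w-1)t_l}.
\end{equation}
We first determine the behaviour at $R=0$. Put $S=\omega(\Delta)(w-\Delta)^{-1}$. Writing $W$ as a ratio of two determinants (\ref{Fredholm}), we get
$$
\frac{\partial W}{\partial z}\bigg|_{z=w}=\Tr\left[(1+T_R)^{-1}\chi_RS\chi_R\right]=\int_0^RS(r,r)\,r\,dr+O(|R^4\log^2R|),
$$
where, for $r>0$,
$$
S(r,r)=I_0(r\sqrt w)K_0(r\sqrt w)+\frac12\int_0^\infty\frac{\omega(-\xi)-1}{w+\xi}\,J_0(r\sqrt\xi)^2\,d\xi.
$$
Therefore, locally uniformly in $w$,
\begin{equation}\label{SmallR}
\mathcal G(R,w)=R\left(K_0(R\sqrt w)+\beta(w)+o(1)\right),\qquad R\to0.
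\end{equation}
Since $\Phi=1+O(|R^2\log R|)$, the functions $\Phi$ and $\Psi$ satisfy the boundary conditions of part (c). These conditions determine them, because $\sqrt R\,\Phi$ and $\sqrt R\,\Psi$ form a basis of solutions.

\begin{proof}[Proof of part (a)]
The function $\mathcal G$ is the product of two solutions of (\ref{Schroedinger}) with Wronskian $W(w,w)=1$. Hence
\begin{equation}\label{Quadratic}
2\mathcal G\mathcal G''=(\mathcal G')^2-1+4(w+V)\mathcal G^2.
\end{equation}
By (\ref{Fdef}) and (\ref{Green}) we have $p=\mathcal G(R,1)$, which gives the first equation in (\ref{CH}). The second is immediate from (\ref{Vp}).
\end{proof}

\begin{proof}[Proof of part (b)]
Put $q=\partial_w\mathcal G(R,1)=-(\E_\omega\sum_lt_l^2)'$ and $n=R+2\tau q$. From $Rt_l'=2t_l(1-t_l)$ we get $\sigma=-2\tau\,\E_\omega\sum_l(t_l-t_l^2)$. Thus
\begin{equation}\label{String}
\sigma'=-2\tau(p+q)=R-n-2\tau p.
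\end{equation}
The definition of $V$ can be written as
\begin{equation}\label{Vsigma}
R^2V=-\tfrac14-2R\sigma'+2\sigma,
\end{equation}
and differentiation gives $RV'+2V=-2\sigma''=4\tau(p'+q')$.

Let $\mathcal L_zf=f'''-4(z+V)f'-2V'f$. The kernel of $\mathcal L_z$ is spanned by the products of two solutions of (\ref{Schroedinger}). So $\mathcal L_w\mathcal G(R,w)=0$, whence $\mathcal L_1p=0$ and $\mathcal L_1q=4p'$. For general $z$ we obtain
\begin{equation}\label{Lz}
\begin{gathered}
\mathcal L_zp=-4(z-1)p',\qquad\mathcal L_zq=4p'-4(z-1)q',\\
\mathcal L_zR=-4z-8\tau(p'+q').
\end{gathered}
\end{equation}
In particular $\mathcal L_0n=0$. The kernel of $\mathcal L_0$ has the basis $R\,\Phi(R,0)^2I^j$, $j=0,1,2$, where $I=\int dR/(R\,\Phi(R,0)^2)\sim\log R$ for small $R$. By (\ref{SmallR}),
$$
\frac qR\to-\frac12+\beta'(1)=-\frac{1-e^{-\tau}}{2\tau},
$$
so that $n/R\to e^{-\tau}$. We conclude that
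\begin{equation}\label{nv}
n=v^2,\qquad v=e^{-\tau/2}\sqrt R\,\Phi(R,0),\qquad v''=Vv.
\end{equation}

To find $V$, write $\{f\}=pf''+p''f-p'f'-4(1+V)pf$. The derivative of (\ref{Quadratic}) in $w$ at $w=1$ is $\{q\}=2p^2$. This means $\{v^2\}-\{R\}=4\tau p^2$. Eliminating $p''$ and $v''$ gives
$$
\{v^2\}=\frac{(2pv'-p'v)^2-v^2}{2p}-2pv^2,\qquad\{R\}=\frac{R\left((p')^2-1\right)}{2p}-p'-2R(1+V)p,
$$
and the last equation in (\ref{Garnier}) follows. The behaviour at $R=0$ is contained in (\ref{SmallR}) and (\ref{nv}). Formula (\ref{sigma}) follows from (\ref{String}) and (\ref{Vsigma}).
\end{proof}

The compatibility condition of (\ref{Schroedinger}) and (\ref{Lax}) is $\mathcal L_z\mathcal B=-2z$. It follows from (\ref{String}) and (\ref{Lz}), which justifies Remark \ref{RemLax}.

\begin{proof}[Proof of part (c)]
Use (\ref{Giambelli2}) with indices $j,k=0,\ldots,\nu-1$, and integrate in $z_j$ and $w_k$ as in (\ref{Enu}). On the left we obtain the determinant in (\ref{Enu}). On the right, the integral over $w_k$ is the coefficient of $(w-1)^k$ in $1/(D(w)(z-w))$. Since $D(1)=1$, column operations replace it by $(z-1)^{-k-1}$. With $\zeta=z-1$, the right-hand side becomes
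$$
\E_\omega\det\left[\oint\frac{d\zeta}{2\pi i}\,\zeta^{j-k-1}e^{\tau/\zeta}\prod_l(1+t_l\zeta)\right]_{j,k=0}^{\nu-1}=\E_\omega\sum_{\lambda_1\leq\nu}\frac{\tau^{|\lambda|}\dim\lambda}{|\lambda|!}\,s_\lambda(t).
$$
The last equality is Gessel's identity \cite{Ge}, which follows from the Cauchy--Binet and dual Jacobi--Trudi formulae. By (\ref{Word}) and Theorem \ref{ThmHard}, the right-hand side equals $E_\nu(s;g)/E_0(s;g)$.
\end{proof}

\section{Proof of Theorem \ref{ThmOrder}}\label{ProofOrder}

Fix $\tau>0$, and let $\mathcal K$ be the field generated over $\C(R)$ by $\sigma$ and all its derivatives. Its elements are meromorphic near $\R_{>0}$. We have to show that $\mathcal K$ has transcendence degree four over $\C(R)$. Indeed, an equation of order at most three for $\sigma$ would make this degree at most three.

By (\ref{String}) and (\ref{Vsigma}), the field $\mathcal K$ contains $V$ and $n+2\tau p$. It therefore contains $\mathcal L_0(n+2\tau p)=8\tau p'$. Since $V\sim-1/4R^2$ is not constant, the equation $\mathcal L_1p=0$ shows that $p\in\mathcal K$. Then also $n\in\mathcal K$. Conversely, by (\ref{Garnier}) and (\ref{sigma}), the field $\C(R,p,p',n,n')$ is closed under differentiation and contains $\sigma$. Hence it equals $\mathcal K$, and the transcendence degree is at most four.

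The field $\mathcal K$ contains the four functions
\begin{equation}\label{Four}
\begin{gathered}
U_1=\frac{R\,\Phi'(R,1)}{\Phi(R,1)}=\frac{R(p'+1)}{2p}-\frac12,\qquad U_0=\frac{R\,\Phi'(R,0)}{\Phi(R,0)}=\frac{Rn'}{2n}-\frac12,\\
Q=RU_1'+U_1^2,\qquad\Phi(R,0)^2=\frac{e^\tau n}{R}.
\end{gathered}
\end{equation}
We will prove that they are algebraically independent over $\C(R)$. The idea is that a relation among them survives when a constant $c$ is added to $\log R$ in their expansions at the origin. Letting $c\to\infty$ and $R\to0$ together then produces infinitely many different limits, and these cannot all lie on one hypersurface.

Write $\langle f\rangle=\frac1{2\pi i}\oint_\Gamma e^{\tau/(z-1)}f(z)\,dz$. We work on $C[0,1]$ with the rescaled operator (\ref{Rescaled}), still denoted by $T_R$. Its kernel is $-R^2\langle\varphi(Rx_<,\cdot)\psi(Rx_>,\cdot)\rangle$. The function $\psi(Rx,z)+\varphi(Rx,z)\log R$ is entire in $R$. Hence
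$$
T_R=\mathcal S(R)+R^2\log R\;\mathcal A(R),
$$
where $\mathcal A(R)$ has the kernel $\langle\varphi(Rx,\cdot)\varphi(Rx',\cdot)\rangle$. Both $\mathcal S$ and $\mathcal A$ are entire functions with values in the compact operators, and $\mathcal S(0)=0$. For $c\in\C$ put
$$
\Phi_c(R,z)=\left[\left(1+T_R+cR^2\mathcal A(R)\right)^{-1}\varphi(R\,\cdot,z)\right](1).
$$
For $c=0$ this is $\Phi$. The four functions (\ref{Four}) can be formed from $\Phi_c$, using their expressions in terms of $\Phi$ and differentiating at fixed $c$.

\begin{prop}\label{PropShift}
A polynomial relation between $R$ and the four functions (\ref{Four}) remains valid when $\Phi$ is replaced by $\Phi_c$.
\end{prop}
\begin{proof}
By the analytic Fredholm theorem, $[(1+\mathcal S(R)+\ell\mathcal A(R))^{-1}\varphi(R\,\cdot,z)](1)$ is meromorphic in $(R,\ell)\in\C^2$. It is holomorphic near the origin, where it takes the value $1$. Its restriction to the curve $\ell=R^2(\log R+c)$ is $\Phi_c$. Along this curve $R\,d/dR$ acts as the vector field $R\partial_R+(2\ell+R^2)\partial_\ell$, which does not depend on $c$.

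So the left-hand side of the relation is, for every $c$, the restriction of one meromorphic function $H(R,\ell)$. This function is holomorphic near the origin, and $H(R,R^2\log R)=0$ for small $R>0$. The monomials $R^i\ell^j$ restrict to $R^{i+2j}\log^jR$, and these have distinct orders of magnitude as $R\to0$. Thus all Taylor coefficients of $H$ vanish.
\end{proof}

Next we need the Bessel polynomials of Krall and Frink \cite{KF}. They are defined by $y_0=1$, $y_1=1+x$ and $y_{j+1}=(2j+1)xy_j+y_{j-1}$, and they satisfy
$$
\oint\frac{dx}{2\pi i}\,y_i(x)y_j(x)e^{-2/x}=(-1)^{j+1}\frac{2\delta_{ij}}{2j+1}.
$$
Therefore the polynomials $P_j(z)=y_j(2(1-z)/\tau)$ are orthogonal with respect to $\langle\cdot\rangle$. We have $\langle P_j^2\rangle\neq0$, $P_j(1)=1$ and $P_j(0)>0$.

\begin{prop}\label{PropLimit}
For each integer $k\geq1$ there are nonzero constants $A_k,B_k$ such that, with $c=\delta^{-4k}$,
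$$
\lim_{\delta\downarrow0}\delta^{-2k}\Phi_c(\delta\rho,z)=A_k\rho^{2k}P_k(z)+B_k\rho^{-2k}P_{k-1}(z).
$$
The convergence is locally uniform for $\rho$ in the sector $|\arg\rho|<\pi/4$.
\end{prop}
\begin{proof}
Let $R=\delta\rho$. Project $\varphi(Rx,z)=\sum_j(R^2x^2z/4)^j/j!^2$ onto $P_0,\ldots,P_k$:
\begin{equation}\label{Expansion}
\varphi(Rx,z)=\sum_{j=0}^kR^{2j}e_j(x)P_j(z)+R^{2k+2}\tilde e(x,z),\qquad R^{2j}e_j(x)=\frac{\langle\varphi(Rx,\cdot)P_j\rangle}{\langle P_j^2\rangle}.
\end{equation}
As $R\to0$, the function $e_j$ tends uniformly to a nonzero multiple of $x^{2j}$. The remainder $\tilde e$ is orthogonal to $P_0,\ldots,P_k$. It stays bounded for $z$ in compact sets, because the projection fixes polynomials of degree at most $k$. So the kernel of $\mathcal A(R)$ is $\sum_{j\leq k}\langle P_j^2\rangle R^{4j}e_j(x)e_j(x')+O(R^{4k+4})$.

Let $\mathbf e:\C^k\to C[0,1]$ have the columns $e_0,\ldots,e_{k-1}$, and let $\mathbf e^T$ be its transpose for the pairing $\int_0^1f_1f_2\,x\,dx$. Then
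$$
1+T_R+cR^2\mathcal A(R)=1+\mathcal E+\mathbf e\,\eta^{-1}\mathbf e^T,\qquad\eta=\diag(\eta_j),\quad\eta_j=\frac{\delta^{4k}}{\langle P_j^2\rangle R^{4j+2}}.
$$
Here $\mathcal E$ collects $T_R$, the term $j=k$ and the remainder, so $\|\mathcal E\|=O(\delta^2|\log\delta|)$. Also $\eta_j=O(\delta^2)$ for $j<k$. Put $\mathcal J=(1+\mathcal E)^{-1}$ and $\mathcal M=\eta+\mathbf e^T\mathcal J\mathbf e$. Then $\mathcal J\to1$, and $\mathcal M$ tends to the invertible Gram matrix of the limits of $e_0,\ldots,e_{k-1}$. The inverse of the operator above is
$$
\mathcal I=\mathcal J-\mathcal J\mathbf e\,\mathcal M^{-1}\mathbf e^T\mathcal J,\qquad\mbox{and}\qquad\mathcal I\mathbf e=\mathcal J\mathbf e\,\mathcal M^{-1}\eta.
$$

The first formula shows that $\mathcal I$ tends to the orthogonal projection onto the complement of $1,x^2,\ldots,x^{2k-2}$. Thus $\mathcal Ie_k$ tends to a nonzero multiple of the Legendre polynomial of degree $k$ in $2x^2-1$. The second formula shows that the functions $\eta_j^{-1}\mathcal Ie_j$, $j<k$, tend to the basis dual to the limits of $e_0,\ldots,e_{k-1}$. Its last element is a nonzero multiple of the Legendre polynomial of degree $k-1$ in $2x^2-1$. Neither Legendre polynomial vanishes at $x=1$.

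Now apply $\mathcal I$ to (\ref{Expansion}) and set $x=1$. The term $j=k$ gives $\delta^{2k}(A_k\rho^{2k}+o(1))P_k(z)$. For $j<k$ we have $R^{2j}\eta_j=\delta^{4k-2j-2}\rho^{-2j-2}/\langle P_j^2\rangle$. Hence the term $j=k-1$ gives $\delta^{2k}(B_k\rho^{-2k}+o(1))P_{k-1}(z)$. All other terms are $O(\delta^{2k+2})$.
\end{proof}

\begin{prop}\label{PropTheta}
Let $\theta_k=P_{k-1}(0)/P_k(0)$. No nonzero polynomial in two variables vanishes at $(k,\theta_k)$ for all large $k$.
\end{prop}
\begin{proof}
The numbers $\theta_k$ are positive, and
\begin{equation}\label{Riccati}
\frac1{\theta_{k+1}}=\frac{4k+2}{\tau}+\theta_k.
\end{equation}
Thus $\theta_k=O(1/k)$. Iterating (\ref{Riccati}) shows that $\theta_k$ has an asymptotic expansion $\hat\theta(k)\in k^{-1}\C[[k^{-1}]]$, which satisfies the same recurrence. A polynomial relation would make $\hat\theta$ algebraic over $\C(k)$, and therefore convergent near infinity. Starting from a right half-plane, (\ref{Riccati}) continues $\hat\theta$ to a meromorphic function on $\C$. This continuation agrees with the series on the connected exterior of a large disc. So $\hat\theta$ is a rational function vanishing at infinity. If its degree is $d$, then the left-hand side of (\ref{Riccati}) has degree $d$ and the right-hand side has degree $d+1$. This is impossible.
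\end{proof}

We can now complete the proof. Suppose that there is a nontrivial relation
$$
\sum_{i,l\geq0}R^i\,\Phi(R,0)^{2l}\,H_{il}(Q,U_1,U_0)=0
$$
with finitely many nonzero polynomials $H_{il}$. Among these choose the smallest $l$, and then the smallest $i$. Call the resulting polynomial $H_*$. Let $k$ be any integer for which $4k$ exceeds all the exponents $i$ in the relation.

By Proposition \ref{PropShift} we may replace $\Phi$ by $\Phi_c$ with $c=\delta^{-4k}$, and set $R=\delta\rho$. Put $X=B_k\rho^{-4k}/A_k$, and assume $(1+X)(1+\theta_kX)\neq0$. By Proposition \ref{PropLimit}, which may be differentiated in $\rho$,
\begin{equation}\label{Point}
(Q,U_1,U_0)\to\left(4k^2,\ 2k\,\frac{1-X}{1+X},\ 2k\,\frac{1-\theta_kX}{1+\theta_kX}\right)
\end{equation}
as $\delta\to0$. The factor $R^i\Phi_c(R,0)^{2l}$ has exact order $\delta^{i+4kl}$, so the factor in front of $H_*$ dominates all the others. Dividing by it, we see that $H_*$ vanishes at the point (\ref{Point}). This holds for every large $k$ and, for each such $k$, for infinitely many $X$.

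Regard $k$, $X$ and $\theta$ as independent variables. The map (\ref{Point}) then has dense image in $\C^3$. Composing it with $H_*$ and clearing denominators, we obtain a nonzero polynomial in $k,X,\theta$. Its coefficients with respect to $X$ are polynomials in $k,\theta$, not all zero, which vanish at $(k,\theta_k)$ for all large $k$. This contradicts Proposition \ref{PropTheta}. Hence the functions (\ref{Four}) are algebraically independent over $\C(R)$, and Theorem \ref{ThmOrder} follows.\qed

\appendix
\section{The Darboux transformation in Proposition \ref{PropWave}}\label{AppDarboux}

The following calculation is standard \cite{MS}, and is included for completeness. Put $f=\sqrt R\,\varphi(R,\mathbf a)$, $h=\sqrt R\,\psi(R,\mathbf b)$, $\mathsf a=\diag(a_i)$, $\mathsf b=\diag(b_j)$ and $V_0=-1/4R^2$. Then
\begin{equation}\label{Relations}
\begin{gathered}
f''=(V_0+\mathsf a)f,\qquad h''=h(V_0+\mathsf b),\\
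\mathbf C'=-fh,\qquad\mathbf C\mathsf b-\mathsf a\mathbf C=f'h-fh'.
\end{gathered}
\end{equation}
Let $\gamma=\mathbf C^{-1}f$ and $d=(\log\det\mathbf C)'=-h\gamma$. By Proposition \ref{PropRatio} we have $V=V_0-2d'$. The relations (\ref{Relations}) give
\begin{gather*}
\gamma'=\mathbf C^{-1}f'-d\gamma,\qquad-d'=h'\gamma+h\gamma'=h'\gamma+h\mathbf C^{-1}f'+d^2,\\
\mathbf C^{-1}\mathsf af=\mathsf b\gamma+d\,\mathbf C^{-1}f'+(h'\gamma)\gamma.
\end{gather*}
Differentiating the first equation and inserting the other two, we find $\gamma''=(V+\mathsf b)\gamma$.

Now let $y=\sqrt R\,\varphi(R,z)$ and $\mathbf c=C_R(z,\mathbf b)$. Then $\mathbf c'=-yh$ and $\mathbf c(\mathsf b-z)=y'h-yh'$. The function $Y=y-\mathbf c\gamma$ equals $\omega(z)\sqrt R\,\Phi(R,z)$, by (\ref{Darboux}). It satisfies $Y'=y'-dy-\mathbf c\gamma'$, and hence
\begin{align*}
Y''&=(V_0+z-d')y-dy'+yh\gamma'-(V+z)\mathbf c\gamma-\mathbf c(\mathsf b-z)\gamma\\
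&=(V_0+z-d')y+y(h\gamma'+h'\gamma)-(V+z)\mathbf c\gamma=(V+z)Y.
\end{align*}
The relations (\ref{Relations}) are preserved by transposition combined with the exchange of $(f,\mathsf a)$ and $(h,\mathsf b)$. The same calculation therefore applies to $\sqrt R\,\Psi(R,w)$.

\end{document}
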